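\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\ }{\hfill$\Box$\par\vspace{10pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Normal Transport of Interacting Lattice Fermions in Band--Limited Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
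\maketitle

\begin{abstract}
We study charge transport of interacting lattice fermions at positive density in a stationary Gaussian potential that depends on space and time. The potential need not be Markovian. Its frequency spectrum may be an arbitrarily narrow band, in which case its past determines its future. We prove that the Green--Kubo conductivity measure has a bounded density and that the regularized DC--conductivity stays between two strictly positive constants. The mean square displacement of charge is therefore bounded above and below by multiples of the time. The dynamical structure factor is dominated by a diffusive Lorentzian. These results hold in any dimension, for any strength of the interaction and of an additional static disorder, and for any non--zero strength of the field. They apply, in particular, to a layer of electrons driven by the classical thermal vibrations of a harmonic crystal.
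\end{abstract}

\noindent\textbf{Keywords:} quantum diffusion, interacting fermions, conductivity measure, non--Markovian noise \smallskip

\noindent\textbf{Mathematics Subject Classification 2020:} 82C70, 82C10, 82C44, 60G15

\section{Introduction}

A quantum particle on a lattice diffuses when its potential fluctuates according to a suitable Markov process. This was found for white noise in \cite{OE}. For Markov processes with a spectral gap it was proven by Kang and Schenker \cite{KS}, who used a formula of Pillet \cite{Pillet}. Static disorder was included in \cite{Schenker}, and a Lindblad version was treated by Fr\"{o}hlich and Schenker \cite{FS}, who leave systems at positive density for future work. For one particle weakly coupled to a quantum field, see \cite{DF}.

A conductor differs from these Markov models in two respects. It contains interacting carriers at positive density, and the lattice vibrations acting on them have a maximal frequency. A stationary Gaussian field with bounded frequency spectrum is called \emph{band--limited}. Its paths are entire functions of time, so that no fresh randomness ever enters the dynamics.

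At positive density, the analytical results that we know of concern Lindblad dynamics. They include exact solutions for free fermions with dephasing \cite{Znidaric,EP}, an expansion of the diffusivity of an interacting chain \cite{ZN}, and a lower bound for a family of open chains \cite{Amp}. Slow noise acting on localized interacting systems has been studied heuristically and numerically, see \cite{GIK} and \cite[Section 4.2]{GP}. The same is true of an electron in the classical field of thermal lattice vibrations \cite{Kim}. To our knowledge, it has remained open whether an interacting Fermi gas in such a field has a finite and non--zero conductivity.

Let us recall what is expected. Denote by $C(x,t)$ the density correlation function at density $\rho$, and set $\varkappa:=\rho(1-\rho)$. If Fick's law holds with diffusion constant $\mathrm{D}\in(0,\infty)$, then
\begin{equation}
\sum_{x}x_1^2\,C(x,t)\sim 2\varkappa \mathrm{D}t\qquad\text{and}\qquad
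\mathcal{S}(k,\nu)\sim\frac{\varkappa}{\pi}\,\frac{\mathrm{D}|k|^2}{\nu^2+\mathrm{D}^2|k|^4}\ ,\label{fick}
\end{equation}
where the dynamical structure factor $\mathcal{S}$ is the Fourier transform of $C$. Moreover, the time integral of the current correlation function equals $\varkappa\mathrm{D}$. Ballistic transport corresponds to $\mathrm{D}=\infty$ and localization to $\mathrm{D}=0$. Both occur in our model when the field is switched off.

We show that the field excludes both possibilities, however weak it is and however narrow its band. The first relation in (\ref{fick}) holds up to constants in both directions. The second holds as an upper bound at all $k\neq0$ and all $\nu$, which is enough to show that density modes relax on the time scale $|k|^{-2}$. No parameter is assumed to be small.

The proof splits the current into an \emph{incoming} part, almost orthogonal to the past, and an \emph{outgoing} part, almost orthogonal to the future. This is an analogue of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Incoming and outgoing fields were used in the ergodic theory of classical open systems by Jak\v{s}i\'{c} and Pillet \cite{JP}. Our argument has three steps. First, any commutator with the scattering operator of a Cameron--Martin shift of the field splits in this way. Second, such shifts are dense on a half--line of time, so that we can freeze the fermions near a bond, as in dynamical decoupling \cite{VKL}. This expresses a hopping term by scattering operators, up to a small error. Third, the error is expanded in hopping terms again and the procedure is iterated. The expansion is a non--commutative version of the integration by parts used for non--gradient lattice gases \cite[Chapter 7]{KL}.

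The result has three limitations. The field is external, i.e., the fermions do not act back on it. Accordingly, the stationary states considered have infinite temperature. Finally, we bound the diffusion constant from both sides but do not prove that the limit defining it exists.

The principal results are Theorems \ref{thm split} (incoming and outgoing parts), \ref{thm measure} (bounded conductivity), \ref{thm msd} (diffusive spreading) and \ref{thm sf} (structure factor). They are distributed as follows:
\begin{itemize}
\item Section \ref{sec setup} introduces the fermion system and the random field.
\item Section \ref{sec hilbert} constructs the Hilbert space of random observables and states the decomposition.
\item Section \ref{sec transport} derives the transport bounds from it.
\item Section \ref{sec proofs} contains the proof of the decomposition.
\end{itemize}

\begin{notation}[Constants]\mbox{}\newline
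The letter $D$ stands for a finite positive constant whose value may change at each occurrence. It may depend on the model and on the exponents of the norms involved, but never on the realization of the potential. Further dependences are indicated by subscripts.
\end{notation}

\section{Setup of the Model\label{sec setup}}

Let $d\in\mathbb{N}$. Points of space--time $\mathfrak{Z}:=\Z^d\times\R$ are written $z=(x,t)$, and $\int\dd z:=\sum_x\int\dd t$. With $|x|$ the maximum norm, set
\[
\jb{z}:=1+|x|+|t|\ ,\qquad \Lambda_r:=\{x\in\Z^d:|x|\le r\}\ ,
\]
and likewise $\jb{x}:=1+|x|$, $\jb{t}:=1+|t|$. Note that $\jb{z+z'}\le\jb{z}\jb{z'}$. For a function $V$ on $\mathfrak{Z}$ we write $V_z:=V(\cdot-z)$.

Let $\mathcal{U}$ be the CAR $C^*$--algebra generated by $\{a_x\}_{x\in\Z^d}$ and $\A\subset\mathcal{U}$ its gauge--invariant part. The subalgebras associated with $X\subset\Z^d$ are $\mathcal{U}_X$ and $\A_X$. Elements of $\bigcup_r\A_{\Lambda_r}$ are called \emph{local}. Space translations are denoted by $\chi_x$, and $n_x:=a_x^*a_x$. A \emph{bond} is an ordered pair $b=(x,y)$ of nearest neighbors, and $A_b:=a_x^*a_y$.

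Fix an even, finitely supported function $W:\Z^d\to\R$. For any real potential $v\in L^1_{\rm loc}(\mathfrak{Z})$ consider the formal Hamiltonian
\begin{equation}
H^v(t):=-\sum_bA_b+\frac12\sum_{x\neq y}W(x-y)n_xn_y+\sum_xv(x,t)n_x\ .\label{ham}
\end{equation}
Let $U^v_l(t,s)$ be the propagator of its restriction to $\Lambda_l$. A time--dependent gauge transformation turns $v$ into continuous phases of the hopping terms. The Lieb--Robinson bounds for fermions \cite{NSY} therefore apply \emph{uniformly in} $v$. That is, the automorphisms
\[
\tau^v_{t,s}(B):=\lim_{l\to\infty}U_l^v(t,s)^*BU^v_l(t,s)\ ,\qquad \tau_t^v:=\tau^v_{t,0}\ ,
\]
exist, and for finite $X$, $B\in\A_X$ and $B'\in\mathcal{U}_Y$,
\begin{equation}
\|[\tau^v_{t,s}(B),B']\|\le D|X|\,\|B\|\,\|B'\|\,\e^{D|t-s|-\mathrm{dist}(X,Y)}\ .\label{LR}
\end{equation}

For $\rho\in[0,1]$, let $\varrho_\rho$ be the gauge--invariant quasi--free state with symbol $\rho\mathbf{1}$. It is a product state and a \emph{trace} on $\A$, and it is invariant under all $\tau^v_{t,s}$ and $\chi_x$. We fix $\rho\in(0,1)$ and write $\varrho:=\varrho_\rho$.

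The random potential is
\[
v(x,t)=\omega(x)+\xi(x,t)\ .
\]
The static part $\omega$ is any uniformly bounded stationary random field on $\Z^d$, possibly zero. The dynamical part $\xi$ is a real, centered, measurable Gaussian field, independent of $\omega$, with
\[
\E[\xi(z')\xi(z'+z)]=\frac1{(2\pi)^{d+1}}\int_{\mathbb{T}^d\times\R}\e^{i(k\cdot x+\nu t)}\,\mathfrak{s}(k,\nu)\,\dd k\,\dd\nu\ .
\]
Here $\mathbb{T}^d$ is the torus $[-\pi,\pi)^d$. Throughout, we assume the following about the even function $\mathfrak{s}\geq0$:
\begin{itemize}
\item[(A1)] $\mathfrak{s}$ is bounded and integrable.
\item[(A2)] For each $k\in\mathbb{T}^d$ there is $\nu\in\R$ such that $\mathfrak{s}$ is smooth and strictly positive in a neighborhood of $(k,\nu)$.
\end{itemize}

\begin{remark}[Examples]\mbox{}\newline
{\rm (a) Independent Ornstein--Uhlenbeck processes at each site are admissible. So is $\mathfrak{s}=\lambda^2\mathbf{1}[\nu_1\le|\nu|\le\nu_2]$ for any $\lambda\neq0$ and $0\le\nu_1<\nu_2$.

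\noindent(b) Place the fermions on the free surface of the scalar harmonic crystal $\Z^d\times\mathbb{N}_0$, with unit masses and unit nearest--neighbor springs, in classical thermal equilibrium. Let $\xi(x,t)$ be a non--zero multiple of the strain of the spring joining $(x,0)$ to $(x,1)$. The normal modes are $\e^{ik\cdot x}\cos(\vartheta(j+\frac12))$ with $\vartheta\in(0,\pi)$, and their frequencies obey
\[
\nu^2=4\sum\nolimits_i\sin^2(k_i/2)+4\sin^2(\vartheta/2)\ .
\]
Hence $\mathfrak{s}$ is a multiple of $\sin\vartheta\,\sin^2(\vartheta/2)/|\nu|$ on this band and vanishes elsewhere. It satisfies (A1)--(A2).

\noindent(c) For $d=1$ and nearest--neighbor $W$, (\ref{ham}) is the XXZ chain in a random longitudinal field, by the Jordan--Wigner transformation.}
\end{remark}

\section{Hilbert Space of Random Observables\label{sec hilbert}}

A \emph{random observable} is an $\A$--valued random variable $g$, i.e., a function of $(\omega,\xi)$. We write it as $g(v)$, with the convention that $g(v+V)$ means that $\xi$ is replaced with $\xi+V$. Let $\HH$ be the Hilbert space defined by the scalar product
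\[
\jb{g,g'}:=\E[\varrho(g^*g')]\ .
\]
The formula
\begin{equation}
(\T_zg)(v):=\tau_t^v\circ\chi_x\big(g(v_{-z})\big)\ ,\qquad z=(x,t)\in\mathfrak{Z}\ ,\label{group}
\end{equation}
defines a strongly continuous unitary representation of $\mathfrak{Z}$ on $\HH$. Each $\T_z$ preserves products. We measure space--time fluctuations by
\begin{equation}
\|g\|_*:=\sup\Big\{\Big\|\int\phi(z)\T_zg\,\dd z\Big\|_{\HH}:\ \phi\in L^1\cap L^2(\mathfrak{Z}),\ \|\phi\|_{L^2}\le1\Big\}\ .\label{star}
\end{equation}
This is a lower semicontinuous, $\T_z$--invariant seminorm with values in $[0,\infty]$. By Young's inequality,
\begin{equation}
\|g\|_*^2\le\int|\jb{g,\T_zg}|\,\dd z\ .\label{young}
\end{equation}

We call a local element $B$ \emph{centered} if $\varrho_{\rho'}(B)=0$ for \emph{all} $\rho'\in[0,1]$. With $e_1,\dots,e_d$ the canonical basis of $\R^d$, the relevant examples are the density gradients $n_{e_i}-n_0$ and the currents
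\[
J_i:=i\,(a_{e_i}^*a_0-a_0^*a_{e_i})\ .
\]
From now on, $p:=d+3$.

\begin{theorem}[Incoming and outgoing parts]\label{thm split}\mbox{}\newline
Every centered local element $B$ can be written as $B=B^-+B^+$ with $B^\pm\in\HH$ such that:\newline
\emph{(i)} $\|B^\pm\|_*<\infty$. In particular, $\|B\|_*<\infty$.\newline
\emph{(ii)} For every local $B'$ and all $z=(x,t)$ with $\pm t\ge0$,
\[
|\jb{B^\pm,\T_zB'}|\le D_{B,B'}\jb{z}^{-p}\ .
\]
\end{theorem}

\begin{proof}
This follows by iterating Proposition \ref{prop step} and applying Lemma \ref{lem inout}. The details are given at the end of Section \ref{sec iteration}.
\end{proof}

Let $B,B'$ be local with $\varrho(B)=0$. By (\ref{LR}) and the product property of $\varrho$, the function $\jb{B,\T_{(x,t)}B'}$ decays exponentially in $x$, locally uniformly in $t$. For each $k\in\mathbb{T}^d$, Bochner's theorem thus gives a finite positive measure $\mu_{B,k}$ with
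\begin{equation}
\sum_x\e^{-ik\cdot x}\jb{B,\T_{(x,t)}B}=\int_\R\e^{i\nu t}\mu_{B,k}(\dd\nu)\ .\label{bochner}
\end{equation}
Insert $\phi(x,t)=|\Lambda_l|^{-1/2}\mathbf{1}[x\in\Lambda_l]\,\e^{-ik\cdot x}\varphi(t)$ in (\ref{star}) and let $l\to\infty$. Since $\varphi$ is arbitrary, Plancherel's theorem yields
\begin{equation}
\mu_{B,k}(\dd\nu)\le(2\pi)^{-1}\|B\|_*^2\,\dd\nu\ ,\qquad k\in\mathbb{T}^d\ .\label{density}
\end{equation}

\section{Macroscopic Transport of the Fermion System\label{sec transport}}

For a Euclidean unit vector $\ell\in\R^d$, set $J_\ell:=\sum_i\ell_iJ_i$ and define the Green--Kubo function
\[
\Sigma_\ell(t):=\sum_x\jb{J_\ell,\T_{(x,t)}J_\ell}\ .
\]
It is real and even, because $\varrho$ is a trace. We call $\mu_{J_\ell,0}$ the \emph{conductivity measure}. As usual at infinite temperature, the prefactor $\beta$ is omitted. Conductivity measures were introduced in \cite{KLM}, and they are represented as spectral measures of current fluctuations in \cite{BPH}.

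\begin{theorem}[Boundedness of the conductivity]\label{thm measure}\mbox{}\newline
For all $\ell$ and $k\in\mathbb{T}^d$, one has $\mu_{J_\ell,k}(\dd\nu)\le D\,\dd\nu$. In particular, the conductivity measure is absolutely continuous and the Drude weight vanishes.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm split} (i) for $J_1,\dots,J_d$ with (\ref{density}).
\end{proof}

Let $\bar n:=n_0-\rho\mathbf{1}$. The density correlation function and the mean square displacement of charge are
\[
C(x,t):=\jb{\bar n,\T_{(x,t)}\bar n}\ ,\qquad M_\ell(t):=\sum_x(\ell\cdot x)^2C(x,t)\ .
\]
The continuity equation
\begin{equation}
\partial_t\T_{(x,t)}\bar n=\sum_{i=1}^d\big(\T_{(x-e_i,t)}-\T_{(x,t)}\big)J_i\label{cont}
\end{equation}
gives $\sum_xC(x,t)=\varkappa$. Using it twice and summing by parts, we get $M_\ell''=2\Sigma_\ell$. Since $M_\ell(0)=M_\ell'(0)=0$,
\begin{equation}
M_\ell(t)=\int_0^t\!\!\int_0^t\Sigma_\ell(s-s')\,\dd s\,\dd s'=\lim_{l\to\infty}\frac1{|\Lambda_l|}\Big\|\int_{\Lambda_l\times[0,t]}\T_zJ_\ell\,\dd z\Big\|_{\HH}^2\ .\label{helfand}
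\end{equation}

\begin{theorem}[Diffusive spreading of charge]\label{thm msd}\mbox{}\newline
There is $D<\infty$ such that, for all $\ell$,
\[
M_\ell(t)\le Dt\quad\text{for }t\ge0\ ,\qquad M_\ell(t)\ge D^{-1}t\quad\text{for }t\ge D\ .
\]
\end{theorem}

\begin{proof}
By (\ref{helfand}), $M_\ell(t)\le\|J_\ell\|_*^2\,t$. For the lower bound, let $G:=\sum_i\ell_i(n_{e_i}-n_0)$. Apply Theorem \ref{thm split} to each summand to get $G=G^-+G^+$, with constants independent of $\ell$. For all $s\in\R$,
\[
\sum_x(\ell\cdot x)\jb{G,\T_{(x,s)}\bar n}=\sum_i\ell_i\sum_x(\ell\cdot x)\big(C(x-e_i,s)-C(x,s)\big)=\varkappa\ .
\]
Define
\[
\mathfrak{h}(s):=\sum_x(\ell\cdot x)\jb{G^-,\T_{(x,s)}\bar n}\ .
\]
We use Theorem \ref{thm split} (ii) directly for $s\le0$, and after writing $G^-=G-G^+$ for $s\ge0$. Because $p=d+3$, this shows that
\[
\mathfrak{h}(s)=\varkappa\,\mathbf{1}[s\ge0]+\mathcal{O}(\jb{s}^{-2})\ .
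\]
The same bounds and (\ref{cont}) show that $\mathfrak{h}'(s)=\sum_x\jb{G^-,\T_{(x,s)}J_\ell}$, where the series converges absolutely and locally uniformly. Therefore,
\begin{multline*}
\lim_{l\to\infty}\frac1{|\Lambda_l|}\Big\langle\int_{\Lambda_l\times[0,t]}\T_zG^-\dd z,\int_{\Lambda_l\times[0,t]}\T_zJ_\ell\,\dd z\Big\rangle\\
=\int_0^t\!\!\int_0^t\mathfrak{h}'(s-s')\,\dd s\,\dd s'=\int_0^t\big(\mathfrak{h}(s)-\mathfrak{h}(-s)\big)\dd s=\varkappa t+\mathcal{O}(1)\ .
\end{multline*}
By the Cauchy--Schwarz inequality and (\ref{helfand}), the modulus of the left--hand side is at most $\|G^-\|_*\,(t\,M_\ell(t))^{1/2}$.
\end{proof}

\begin{corollary}[Finite and strictly positive DC--conductivity]\mbox{}\newline
For all $\ell$ and $\eta\in(0,1]$,
\[
D^{-1}\le\int_0^\infty\e^{-\eta t}\,\Sigma_\ell(t)\,\dd t\le D\ .
\]
\end{corollary}

\begin{proof}
The integral equals $\frac12\eta^2\int_0^\infty\e^{-\eta t}M_\ell(t)\dd t$, and $M_\ell\geq0$. Now use Theorem \ref{thm msd}.
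\end{proof}

It remains to treat non--zero wave vectors. Set $\hat C(k,t):=\sum_x\e^{-ik\cdot x}C(x,t)$.

\begin{theorem}[Dynamical structure factor]\label{thm sf}\mbox{}\newline
For every $k\in\mathbb{T}^d\backslash\{0\}$, the measure $\mu_{\bar n,k}$ has a density $\mathcal{S}(k,\cdot)$, and
\[
\mathcal{S}(k,\nu)\le\frac{D|k|^2}{\nu^2+|k|^4}\ ,\qquad\quad \frac1{D|k|^{2}}\le\int_\R|\hat C(k,t)|^2\dd t\le\frac{D}{|k|^{2}}\ .
\]
\end{theorem}

\begin{proof}
By (\ref{bochner}) and (\ref{cont}),
\[
|\e^{ik_j}-1|^2\mu_{\bar n,k}=\mu_{n_{e_j}-n_0,k}\ ,\qquad\nu^2\mu_{\bar n,k}=\mu_{J(k),k}\ ,
\]
where $J(k):=\sum_j(\e^{-ik_j}-1)J_j$. Theorem \ref{thm split} (i) and (\ref{density}) thus give $|k|^2\mathcal{S}\le D$ and $\nu^2\mathcal{S}\le D|k|^2$, which is the first assertion. Next, $\int\mathcal{S}\,\dd\nu=\varkappa$ and $\int|\hat C|^2\dd t=2\pi\int\mathcal{S}^2\dd\nu$. This gives the upper bound on the integral. By the first assertion, at least half of the mass of $\mathcal{S}$ lies in an interval $|\nu|\le D|k|^2$. The lower bound then follows from the Cauchy--Schwarz inequality.
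\end{proof}

\section{Technical Proofs\label{sec proofs}}

This section proves Theorem \ref{thm split}. Its three subsections correspond to the three steps described in the introduction. We first fix some norms.

For $B\in\A$ and $r,q\in\mathbb{N}_0$, let
\begin{gather*}
\osc_r(B):=\sup\{\|[B,B']\|:B'\in\mathcal{U}_{\Z^d\backslash\Lambda_r},\ \|B'\|\le1\}\ ,\\
\|B\|_{(q)}:=\|B\|+\sup_r\,(1+r)^q\osc_r(B)\ .
\end{gather*}
These norms are submultiplicative. Since $\osc_r(B)\le2\|B\|$,
\begin{equation}
\|B\|_{(q)}\le3\,\|B\|^{1/2}\,\|B\|_{(2q)}^{1/2}\ .\label{interp}
\end{equation}
Averaging over conjugations by the Majorana operators outside $\Lambda_r$ defines a linear contraction $\Pi_r:\A\to\A_{\Lambda_r}$ with $\|B-\Pi_rB\|\le\osc_r(B)$. For real $w\in L^1(\mathfrak{Z})$, we set $|w|_-:=\int\jb{z}^{-p}|w(z)|\dd z$.

\begin{lemma}[Propagation estimates]\label{lem LR}\mbox{}\newline
Uniformly in $v\in L^1_{\rm loc}(\mathfrak{Z})$ and $w\in L^1(\mathfrak{Z})$,
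\begin{align}
\|\tau^v_{t,s}\circ\chi_x(B)\|_{(q)}&\le D\jb{(x,t-s)}^q\|B\|_{(q)}\ ,\label{LR1}\\
\|\tau_t^{v+w}(B)-\tau_t^v(B)\|_{(q)}&\le D\jb{t}^{2p+2q}\|B\|_{(p+q)}\,|w|_-\ .\label{LR2}
\end{align}
\end{lemma}

\begin{proof}
If $r$ exceeds a large multiple of $\jb{(x,t-s)}$, bound $\osc_r$ in (\ref{LR1}) by replacing $B$ with $\Pi_{\lfloor r/4\rfloor}B$ and using (\ref{LR}). Otherwise use the bound $2\|B\|$. Next,
\begin{equation}
\|[n_y,B]\|_{(q)}\le D\jb{y}^{-p}\|B\|_{(p+q)}\ .\label{comm}
\end{equation}
Indeed, $\|[n_y,B]\|\le D\jb{y}^{-p-q}\|B\|_{(p+q)}$, which handles $r<|y|$, while $\osc_r([n_y,B])\le2\osc_r(B)$ for $r\ge|y|$. Inserting (\ref{LR1}) and (\ref{comm}) in Duhamel's formula
\[
\tau_t^{v+w}(B)-\tau_t^v(B)=i\int_0^t\sum_yw(y,s)\,\tau_s^{v+w}\big([n_y,\tau^v_{t,s}(B)]\big)\dd s
\]
gives (\ref{LR2}).
\end{proof}

A \emph{weight} is a bounded, compactly supported function $\Psi\ge0$ on $\mathfrak{Z}$, and $\Psi[v]:=\int\Psi|v|\,\dd z$. Let $\kappa\in(0,1]$ be a parameter, to be fixed in Proposition \ref{prop step}. For a measurable map $u:L^1_{\rm loc}(\mathfrak{Z})\to\A$, define
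\[
N_\Psi(u):=\sup_v\frac{\|u(v)\|_{(p)}}{\e^{\Psi[v]}}+\kappa\sup_{v,\ w\in L^1\backslash\{0\}}\frac{\|u(v+w)-u(v)\|}{\e^{\Psi[v]+\Psi[w]}\,|w|_-}\ .
\]
Such maps become random observables when evaluated at $v=\omega+\xi$, and $\T_z$ acts on them by (\ref{group}). The Leibniz rule and Lemma \ref{lem LR} give
\begin{equation}
N_{\Psi+\Psi'}(uu')\le N_\Psi(u)N_{\Psi'}(u')\ ,\qquad N_{\Psi_z}(\T_zu)\le D\jb{z}^{3p}N_\Psi(u)\ ,\label{calculus}
\end{equation}
with $D$ independent of $\Psi$ and $\kappa$.

\subsection{Scattering by Shifts of the Field\label{sec scattering}}

Let $\mathfrak{O}$ be the largest open subset of $\mathbb{T}^d\times(\R\backslash\{0\})$ on which $\mathfrak{s}$ is smooth and strictly positive. It is symmetric, and by (A2) it projects onto all of $\mathbb{T}^d$. Let $\V$ be the space of real functions on $\mathfrak{Z}$ with Fourier transform in $C_0^\infty(\mathfrak{O})$. It is invariant under translations and under $\partial_t$. Its elements decay rapidly and have integral zero.

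For $V\in\V$, let $\tilde V\in\V$ have Fourier transform $\hat V/\mathfrak{s}$. The Cameron--Martin formula \cite{Bogachev} states that
\begin{equation}
\E[g(v+V)]=\E[\Xi_V\,g(v)]\ ,\qquad\Xi_V:=\exp\Big(\int\tilde V\xi\,\dd z-\frac12\int\tilde VV\,\dd z\Big)\ .\label{CM}
\end{equation}

For any real $V\in L^1(\mathfrak{Z})$, define unitaries $\mathcal{W}(t,s)\in\A$, with $s,t\in[-\infty,\infty]$, by
\[
i\partial_t\mathcal{W}(t,s)=\sum_xV(x,t)\,\tau_t^v(n_x)\,\mathcal{W}(t,s)\ ,\qquad\mathcal{W}(s,s)=\mathbf{1}\ .
\]
For finite times they are the norm limits of $U_l^v(0,t)U_l^{v+V}(t,s)U_l^v(s,0)$. The wave operators and the scattering operator are
\[
\Omega_\pm^V(v):=\mathcal{W}(0,\pm\infty)\ ,\qquad S^V(v):=\mathcal{W}(\infty,-\infty)=\Omega_+^V(v)^*\,\Omega_-^V(v)\ .
\]
For $s\le t$ and $B\in\mathcal{U}$, Duhamel's formula yields
\begin{equation}
\|[\mathcal{W}(t,s),B]\|\le\int_s^t\sum_y|V(y,t')|\,\|[\tau_{t'}^v(n_y),B]\|\,\dd t'\ .\label{Wcomm}
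\end{equation}
With (\ref{LR1}), it follows that
\begin{equation}
\|\mathcal{W}(t,s)\|_{(q)}\le1+D\int_{\Z^d\times[s,t]}\jb{z}^q|V|\,\dd z\ .\label{Wq}
\end{equation}
Using also (\ref{LR2}) we obtain, for $V\in\V$ and every $q$,
\begin{equation}
\|S^V(v)\|_{(q)}\le D_V\ ,\qquad\|S^V(v+w)-S^V(v)\|_{(q)}\le D_V|w|_-\ .\label{Sreg}
\end{equation}

The maps
\[
(R_\pm^Vg)(v):=\Omega_\pm^V(v)^*\,g(v+V)\,\Omega_\pm^V(v)
\]
shift the field while keeping the fermions fixed in the remote future ($+$) or past ($-$). The following identities are immediate from the finite--volume expression of $\mathcal{W}$ and pass to the limit:
\begin{gather}
\Omega_\pm^{V+V'}(v)=\Omega_\pm^{V'}(v+V)\,\Omega_\pm^V(v)\ ,\label{chain}\\
R_\pm^VR_\pm^{V'}=R_\pm^{V+V'}\ ,\qquad\T_zR_\pm^V=R_\pm^{V_z}\T_z\ ,\qquad R_+^Vg=S^V(R_-^Vg)(S^V)^*\ .\label{Rrules}
\end{gather}

\begin{lemma}[Approximate causality]\label{lem causal}\mbox{}\newline
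Let $V\in\V$, let $\Psi\le2$ be a weight and $z=(x,t)$ with $\mp t\ge0$. Then
\[
\|(R_\pm^{V_z}u-u)(v)\|\le\frac D\kappa\,\e^{2\|V\|_{L^1}}\Big(\int\jb{z'}^{2p}|V(z')|\dd z'\Big)\,N_\Psi(u)\,\e^{\Psi[v]}\,\jb{z}^{-p}\ .
\]
\end{lemma}

\begin{proof}
We treat $R_-$, so that $t\ge0$. The other case is symmetric. The left--hand side is at most
\[
\|u(v+V_z)-u(v)\|+\|[\Omega_-^{V_z}(v),u(v)]\|\ .
\]
For the first term, use $\Psi[V_z]\le2\|V\|_{L^1}$ and $|V_z|_-\le\jb{z}^{-p}\int\jb{z'}^p|V|\dd z'$. By (\ref{Wcomm}), (\ref{comm}) and (\ref{LR1}), the second term is at most
\[
D\,\|u(v)\|_{(p)}\int_{-\infty}^0\sum_y|V(y-x,s-t)|\,\jb{s}^p\jb{y}^{-p}\,\dd s\ .
\]
Put $z'=(y-x,s-t)$. As $s\le0\le t$, we have $\jb{s}\le\jb{z'}$ and $\jb{z}\le\jb{y}\jb{z'}$.
\end{proof}

For $V\in\V$ and $N_\Psi(u)<\infty$, we define the outgoing and incoming vectors
\[
h_\pm^V(u):=\Xi_V\,R_\pm^{-V}u-u\in\HH\ .
\]

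\begin{lemma}[Commutators with scattering operators]\label{lem inout}\mbox{}\newline
Let $V\in\V$, let $\Psi\le2$ be a weight and $N_\Psi(u)<\infty$. Set $\mathcal{N}:=N_\Psi(u)\,\E[\e^{4\Psi[v]}]^{1/4}$. Then:\newline
\emph{(i)} $[S^V,u]=h_-^V(uS^V)-h_+^V(S^Vu)$.\newline
\emph{(ii)} $\|h_\pm^V(u)\|_{\HH}+\|h_\pm^V(u)\|_*\le D_{V,\kappa}\,\mathcal{N}$.\newline
\emph{(iii)} For local $B'$, any $z'\in\mathfrak{Z}$, and $z=(x,t)$ with $\pm t\ge0$,
\[
|\jb{\T_{z'}h_\pm^V(u),\T_zB'}|\le D_{V,\kappa,B'}\,\mathcal{N}\,\jb{z'}^{2p}\jb{z}^{-p}\ .
\]
\end{lemma}

\begin{proof}
(i) Apply the last identity of (\ref{Rrules}) to $g=R_-^{-V}(uS^V)$. It gives $R_+^Vg=S^Vu$, i.e., $g=R_+^{-V}(S^Vu)$. The two terms containing $\Xi_V$ therefore cancel.

\noindent(ii) Write $h=h_\pm^V(u)$ and $R=R_\pm$. The bound on $\|h\|_\HH$ follows from H\"{o}lder's inequality, since $\Xi_V$ has all moments and $\Psi[v-V]\le\Psi[v]+2\|V\|_{L^1}$. By (\ref{CM}) and the trace property, $\jb{h,g}=\jb{u,(R^V-1)g}$ whenever $\|g\|$ has all moments. With (\ref{Rrules}), this implies
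\begin{equation}
|\jb{h,\T_zg}|\le\|u\|_\HH\,\|(R^{V_{-z}}-1)g\|_\HH\ .\label{dual}
\end{equation}
Take $g=h$ and $\pm t\ge0$. Shifting $\xi$ by $V_{-z}$ multiplies $\Xi_V$ by $\e^{\gamma(z)}$, where $\gamma(z):=\int\tilde V\,V_{-z}\,\dd z'$ decays rapidly in $z$. Since the maps $R^{V'}$ commute with each other,
\[
(R^{V_{-z}}-1)h=\Xi_V\,R^{-V}\big(\e^{\gamma(z)}R^{V_{-z}}-1\big)u-(R^{V_{-z}}-1)u\ .
\]
Lemma \ref{lem causal} and H\"{o}lder's inequality now give $|\jb{h,\T_zh}|\le D_{V,\kappa}\,\mathcal{N}^2\jb{z}^{-p}$. The left--hand side is even in $z$, so this holds for all $z$. We conclude by (\ref{young}).

\noindent(iii) Use (\ref{dual}) with $g=B'$ and $z-z'$ in place of $z$. Then apply Lemma \ref{lem causal} to the constant map $B'$, with the weight $0$, the shift $V_{z'}$ and the point $-z$.
\end{proof}

\subsection{Hopping Terms from Scattering Operators\label{sec synthesis}}

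A band--limited function cannot be prescribed at all times, but it can be prescribed approximately on a half--line. This is the classical fact behind the predictability of band--limited processes.

\begin{lemma}[Density on half--spaces]\label{lem dense}\mbox{}\newline
For any $m\geq0$ and $t_1\in\R$, the space $\V$ is dense in the real space $L^1(\Z^d\times(-\infty,t_1],\jb{z}^m\dd z)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a polynomially bounded function, supported in $\{t\le t_1\}$, that annihilates $\V$. By the Hahn--Banach theorem, it suffices to show that $\psi=0$. As $\mathfrak{O}$ is symmetric, $\psi$ annihilates all complex functions with Fourier transform in $C_0^\infty(\mathfrak{O})$.

Let $O_1\times O_2\subset\mathfrak{O}$ be a non--empty open product set and $\hat\varphi\in C_0^\infty(O_1)$. The tempered function $t\mapsto\sum_x\varphi(x)\psi(x,t)$ is supported in a half--line. Its Fourier transform is thus the boundary value of a function holomorphic in a half--plane. This boundary value vanishes on an interval, hence identically. By (A2) and a partition of unity on $\mathbb{T}^d$, each Kronecker delta on $\Z^d$ is a finite sum of such functions $\varphi$. So $\psi=0$.
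\end{proof}

Let $\mathfrak{B}$ be the set of the $2d$ bonds starting at the origin. For $T\in\mathbb{N}$, define the weight
\begin{equation}
\Phi:=\mathbf{1}_{\Lambda_1\times[T,T+1)}+|Q|^{-1}\mathbf{1}_Q\ ,\qquad Q:=\Lambda_{T+1}\times[0,2T)\ .\label{Phi}
\end{equation}
Its integral $3^d+1$ does not depend on $T$.

\begin{proposition}[Approximation of hopping terms]\label{prop synth}\mbox{}\newline
Let $q\in\mathbb{N}$ and $\varepsilon>0$. There is $T\in\mathbb{N}$ such that, for each $b\in\mathfrak{B}$ and all $v\in L^1_{\rm loc}(\mathfrak{Z})$,
\begin{equation}
A_b=\sum_jc_j(v)\,S^{V_j}(v)^*S^{V_j'}(v)+E(v)\ ,\qquad\|E(v)\|_{(q)}\le\varepsilon\,\e^{\Phi[v]}\ .\label{synth}
\end{equation}
The sum is finite, the shifts $V_j,V_j'\in\V$ do not depend on $v$, and the scalar functions $c_j$ are bounded and Lipschitz with respect to $|\cdot|_-$.
\end{proposition}

\begin{proof}
Let $b=(0,e)$, and let $r_0\geq1$ be such that $W$ is supported in $\Lambda_{r_0}$. We use three parameters, chosen in this order: $\delta\in(0,1)$ small, $T$ large, and $K_1\geq1$ large. Put
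\[
\Delta:=\sum_{y\neq0,e}\big(W(y)-W(y-e)\big)n_y\ .
\]
By Dirichlet's approximation theorem there are arbitrarily large integers $T>r_0+1$ such that, for all $2d$ choices of $e$,
\begin{equation}
\|\e^{iT\Delta}-\mathbf{1}\|\le\delta\ .\label{dirichlet}
\end{equation}
Only such $T$ are considered.

\smallskip\noindent\emph{Step 1: Probe and control.} The function $1-\e^{ik\cdot e}$ does not vanish identically on $\mathfrak{O}$. We can therefore fix $F\in\V$ with $F(0,0)-F(e,0)=\pi$. Let $\zeta\in C_0^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and set
\[
f(x,t):=\partial_tF(x,t-T)\ ,\qquad\tilde F(x,t):=\mathbf{1}[x\in\Lambda_T]\,\zeta(t/T-1)\,F(x,t-T)\ ,\qquad\tilde f:=\partial_t\tilde F\ .
\]
Then $f\in\V$, and $\|f-\tilde f\|_{L^1}$ decays faster than any power of $T$.

Let $\alpha\in[0,\delta]$ and $K\in\{K_1,K_1+\pi/(4T)\}$. The control $V^{\alpha,K}$ equals $K(-1)^{x_1+\dots+x_d}$ on $\Lambda_T\times[0,2T]$, except on $\{0,e\}\times[T,T+\alpha]$, where it is zero. It is also zero everywhere else.

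\smallskip\noindent\emph{Step 2: Freezing.} Work in a large box $\Lambda_l$ and let $\varphi_x(t):=\int_0^t(v+V^{\alpha,K})(x,s)\dd s$. Let $\hat U(t)$, with $\hat U(0)=\mathbf{1}$, be generated by
\[
-\sum_{(x,y)}\e^{i(\varphi_x(t)-\varphi_y(t))}A_{(x,y)}+\frac12\sum_{x\ne y}W(x-y)n_xn_y\ .
\]
Define $\hat U_F$ in the same way with $\varphi+\tilde F$ in place of $\varphi$. These are the gauge transforms of the propagators for $v+V^{\alpha,K}$ and $v+V^{\alpha,K}+\tilde f$. Since $\tilde F$ vanishes at $t=0$ and $t=2T$,
\[
S^{\tilde f}(v+V^{\alpha,K})=\lim_{l\to\infty}\hat U(2T)^*\,\hat U_F(2T)\ .
\]
Delete from both generators all hopping terms that meet $\Lambda_T$, except those between $0$ and $e$ during $[T,T+\alpha]$. Call the resulting propagators $Y$ and $Y_F$.

Let $H_0(t)$ be the generator of $Y$, let $P(t)$ be the deleted part, and $I(t):=\int_0^tP(s)\dd s$. Across a deleted bond, the difference of the values of $V^{\alpha,K}$ has modulus at least $K$ and is constant on each of at most three time intervals. An integration by parts thus gives
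\[
\|I(t)\|\le D_TK^{-1}(1+\Phi[v])\ ,\qquad t\in[0,2T]\ .
\]
Moreover, $I(t)\in\A_{\Lambda_{T+1}}$ and
\[
\partial_t\big(Y^*(\mathbf{1}+iI)\hat U\big)=Y^*\big([I,H_0]+IP\big)\hat U\ .
\]
It follows that $\|\hat U(2T)-Y(2T)\|\le D_TK^{-1}(1+\Phi[v])$, uniformly in $l$. The same holds for $\hat U_F$ and $Y_F$. Set $Z_{\alpha,K}:=Y(2T)^*Y_F(2T)$, which will be seen not to depend on $l$. Then
\begin{equation}
\|S^{\tilde f}(v+V^{\alpha,K})-Z_{\alpha,K}\|\le D_TK^{-1}(1+\Phi[v])\ .\label{freeze}
\end{equation}

\smallskip\noindent\emph{Step 3: The frozen model.} The terms of $H_0$ involving the sites $0$ or $e$ lie in $\A_{\Lambda_{r_0+1}}$. At all times they commute with the remaining terms, because the latter conserve $n_y$ for $y\in\Lambda_T$. The remaining terms are the same for $Y$ and $Y_F$, and cancel in $Z_{\alpha,K}$. Hence $Z_{\alpha,K}\in\A_{\Lambda_{r_0+1}}$ does not depend on $l$.

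The two generators differ only during $[T,T+\alpha]$, so $Z_{\alpha,K}=Y(T+\alpha)^*Y_F(T+\alpha)$. Define
\[
\Theta_K(\alpha):=2KT+\int_0^{T+\alpha}\big(v(0,s)-v(e,s)\big)\dd s\ .
\]
Differentiating in $\alpha$ we find
\[
\partial_\alpha Z_{\alpha,K}=i\,Y(T+\alpha)^*\Big(\e^{i\Theta_K(\alpha)}\big(\e^{i(F(0,\alpha)-F(e,\alpha))}-1\big)A_b+\mathrm{h.c.}\Big)Y(T+\alpha)\,Z_{\alpha,K}\ .
\]
Here $Z_{0,K}=\mathbf{1}$, $Y(T)^*A_bY(T)=\e^{iT\Delta}A_b$ and $F(0,\alpha)-F(e,\alpha)=\pi+\mathcal{O}(\alpha)$. By (\ref{dirichlet}),
\[
\partial_\alpha Z_{\alpha,K}=-2i\big(\e^{i\Theta_K(\alpha)}A_b+\e^{-i\Theta_K(\alpha)}A_b^*\big)+\mathcal{O}(\delta)\ .
\]
The error belongs to $\A_{\Lambda_{r_0+1}}$ and is uniform in $v$, $T$ and $K$.

Take $\phi\in C_0^\infty(0,\delta)$ with $\phi\ge0$ and $\int\phi=1$. Multiply the last equation by $\frac i4\phi\,\e^{-i\Theta_K}$, integrate, and sum over the two values of $K$. The terms with $A_b^*$ cancel, because the two phases $\Theta_K$ differ by $\pi/2$. After an integration by parts,
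\begin{equation}
\Big\|A_b-\sum_K\int_0^\delta c_K(\alpha)Z_{\alpha,K}\,\dd\alpha\Big\|_{(q)}\le D\delta\ ,\qquad c_K:=-\tfrac i4\,\partial_\alpha\big(\phi\,\e^{-i\Theta_K}\big)\ .\label{ideal}
\end{equation}
Note that $\int|c_K|\dd\alpha\le D_\delta(1+\Phi[v])$, with $D_\delta$ independent of $T$ and $K$.

\smallskip\noindent\emph{Step 4: Band--limited controls.} The controls have a common compact support and depend continuously on $\alpha$ in $L^1$. By Lemma \ref{lem dense}, we can split $[0,\delta]$ into finitely many intervals $\mathcal{I}$ and choose $V=V_{\mathcal{I},K}\in\V$ such that
\[
\int_{t\le2T}\jb{z}^{2q}\,|V-V^{\alpha,K}|\,\dd z\le K^{-1}\ ,\qquad\alpha\in\mathcal{I}\ .
\]
We have no control on the size of $V$ after time $2T$, and none is needed. Indeed, by (\ref{chain}),
\[
X_{\mathcal{I},K}:=S^V(v)^*S^{V+f}(v)=\Omega_-^V(v)^*\,S^f(v+V)\,\Omega_-^V(v)\ .
\]
Duhamel's formula gives $\|\Omega_-^V-\mathbf{1}\|\le K^{-1}$ and $\|S^f(v+V)-S^{\tilde f}(v+V)\|\le\|f-\tilde f\|_{L^1}$. Since $\tilde f$ is supported in the time interval $[0,2T]$, it also gives
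\[
\|S^{\tilde f}(v+V)-S^{\tilde f}(v+V^{\alpha,K})\|\le2K^{-1}\ .
\]
Furthermore, $\|X_{\mathcal{I},K}\|_{(2q)}\le DT^{2q}$ by (\ref{Wq}), which is uniform in the potential. With (\ref{freeze}) and (\ref{interp}) we deduce that, for $\alpha\in\mathcal{I}$,
\[
\|X_{\mathcal{I},K}-Z_{\alpha,K}\|_{(q)}\le DT^q\big(\|f-\tilde f\|_{L^1}+D_TK_1^{-1}\big)^{1/2}(1+\Phi[v])^{1/2}\ .
\]
For $j=(\mathcal{I},K)$, set $V_j:=V_{\mathcal{I},K}$, $V_j':=V_j+f$ and $c_j:=\int_{\mathcal{I}}c_K\dd\alpha$. The coefficient $c_j$ is a difference of two values of $-\frac i4\phi\,\e^{-i\Theta_K}$, so it is bounded and Lipschitz. Define $E$ by the identity in (\ref{synth}). By (\ref{ideal}),
\[
\|E(v)\|_{(q)}\le D\delta+D_\delta\,T^q\big(\|f-\tilde f\|_{L^1}+D_TK_1^{-1}\big)^{1/2}\,\e^{\Phi[v]}\ .
\]
Choosing $\delta$, then $T$, then $K_1$ completes the proof.
\end{proof}

\subsection{Expansion of the Error and Iteration\label{sec iteration}}

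The empty and the full states $\varrho_0,\varrho_1$ are characters of $\A$. Hence
\[
\A^0:=\{B\in\A:\varrho_0(B)=\varrho_1(B)\}
\]
is a subalgebra, invariant under the dynamics. It contains every $A_b$. It also contains $S^V$ for $V\in\V$, because $\varrho_0(S^V)=1$ and $\varrho_1(S^V)=\exp(-i\int V\dd z)=1$. Thus the error $E$ in (\ref{synth}) takes values in $\A^0$.

\begin{lemma}[Expansion in commutators with hopping terms]\label{lem group}\mbox{}\newline
For $r\in\mathbb{N}$ and bonds $b$ in $\Lambda_r$, there are maps $\Gamma_{r,b}(g)=\sum_iX_{b,i}\,g\,X'_{b,i}$, with finitely many $X_{b,i},X'_{b,i}\in\A_{\Lambda_r}$ and $\sum_{b,i}\|X_{b,i}\|\|X'_{b,i}\|\le Dr^{2d}$, such that
\[
g=\sum_b[A_b,\Gamma_{r,b}(g)]
\]
in each of the following cases:\newline
\emph{(a)} $g=[B,B']$ with $B\in\A^0\cap\A_{\Lambda_r}$ and $B'\in\A$.\newline
\emph{(b)} $g\in\A_{\Lambda_r}$ is centered.
\end{lemma}

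\begin{proof}
Let $\mathcal{G}\subset\A_{\Lambda_r}$ be the finite group of second quantizations of monomial matrices on $\mathbb{C}^{\Lambda_r}$ with non--zero entries in $\{\pm1,\pm i\}$ and determinant $1$. Its diagonal elements separate any two occupation configurations, except the empty and the full one, on which all of $\mathcal{G}$ acts trivially. Moreover, $\mathcal{G}$ connects any two configurations with the same particle number. So $\mathcal{G}$ spans $\A^0\cap\A_{\Lambda_r}$.

Let $\mathcal{E}(g)$ be the average of $\gamma g\gamma^*$ over $\gamma\in\mathcal{G}$. In case (a), $\mathcal{E}(g)=0$ because $\mathcal{E}(\gamma B')=\mathcal{E}(B'\gamma)$. In case (b), $g$ has trace zero in each particle number sector of $\Lambda_r$, and $\mathcal{E}(g)=0$ by Schur's lemma.

Order $\Lambda_r$ along a nearest--neighbor path. Sort the permutation by adjacent transpositions and then adjust the phases. This writes each $\gamma\in\mathcal{G}$ as a product of at most $Dr^{2d}$ factors of the form
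\[
\exp\big(\tfrac\pi2(A_b-A_b^*)\big)\qquad\text{or}\qquad\exp\big(\tfrac{i\pi}2[A_b,A_b^*]\big)\ .
\]
By telescoping, $g-\gamma g\gamma^*$ is a sum of at most $Dr^{2d}$ terms $g'-\sigma g'\sigma^*=[\sigma^*,\sigma g']$. Here $\sigma$ is one of the factors and $g'$ is a conjugate of $g$ under $\mathcal{G}$. Each $\sigma^*$ is one of two fixed polynomials in $A_b$ and $A_b^*$, and $A_b^*$ is the hopping term of the reversed bond. Now use
\begin{equation}
[XX',g]=[X,X'g]+[X',gX]\label{leibniz}
\end{equation}
and average over $\gamma$.
\end{proof}

\begin{proposition}[One step of the iteration]\label{prop step}\mbox{}\newline
For each $\varepsilon>0$ there are $T\in\mathbb{N}$, $\kappa\in(0,1]$ and a finite set $\V_0\subset\V$ with the following property. If $b\in\mathfrak{B}$, $\Psi$ is a weight and $N_\Psi(u)<\infty$, then
\[
[A_b,u]=\sum_{V\in\V_0}[S^V,u_V]+\sum_{y\in\Z^d}\sum_{b'\in\mathfrak{B}}\T_{(y,1)}[A_{b'},u_{y,b'}]\ ,
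\]
where, with $\Psi^y:=(\Psi+\Phi)_{-(y,1)}$,
\[
\sum_VN_\Psi(u_V)\le D_\varepsilon N_\Psi(u)\ ,\qquad\sum_{y,b'}\jb{(y,1)}^{2p}N_{\Psi^y}(u_{y,b'})\le D\varepsilon\,N_\Psi(u)\ .
\]
The last constant $D$ does not depend on $\varepsilon$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop synth} with $q:=2d+8p+2$, and let $\V_0$ collect all shifts $V_j,V_j'$. The finite sum in (\ref{synth}) produces the terms $[S^V,u_V]$. This follows from (\ref{leibniz}) and the identity $[S^*,g]=-[S,S^*gS^*]$ for unitary $S$. The first estimate is then a consequence of (\ref{Sreg}) and (\ref{calculus}).

It remains to expand $[E,u]=\T_{(0,1)}[E',u']$, where $E':=\T_{(0,-1)}E$ and $u':=\T_{(0,-1)}u$. By (\ref{synth}) and (\ref{Sreg}), $E$ is bounded and Lipschitz in every norm $\|\cdot\|_{(q')}$, with constants depending on $\varepsilon$. With $\Phi':=\Phi_{(0,-1)}$, Lemma \ref{lem LR} thus gives
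\[
\|E'(v)\|_{(q)}\le D\varepsilon\,\e^{\Phi'[v]}\ ,\qquad\|E'(v+w)-E'(v)\|_{(q)}\le L\,|w|_-
\]
for all $b\in\mathfrak{B}$, where $L>0$ depends on $\varepsilon$. We fix $\kappa:=\min\{1,\varepsilon/L\}$.

Define $\Pi_r^0B:=\Pi_rB-(\varrho_1-\varrho_0)(\Pi_rB)\,n_0\in\A^0\cap\A_{\Lambda_r}$. For $B\in\A^0$, one has $\|B-\Pi_r^0B\|\le3\osc_r(B)$. Hence $E'=\sum_{r\ge1}E_r$, where $E_1:=\Pi_1^0E'$ and $E_r:=(\Pi_r^0-\Pi_{r-1}^0)E'$ for $r\ge2$. By the choice of $\kappa$,
\[
N_{\Phi'}(E_r)\le D\varepsilon\,r^{p-q}\ .
\]
Apply Lemma \ref{lem group} (a) to $[E_r,u']$. Write each bond of $\Lambda_r$ as $y+b'$ with $b'\in\mathfrak{B}$, and set
\[
u_{y,b'}:=\sum_{r:\ y+b'\subset\Lambda_r}\T_{(-y,0)}\,\Gamma_{r,y+b'}\big([E_r,u']\big)\ .
\]
This gives the asserted identity. To estimate the terms of index $r$ we use (\ref{calculus}). The maps $\Gamma_{r,\cdot}$ contribute a factor $Dr^{2d+2p}$ in total, the translation $Dr^{3p}$, and the weight $\jb{(y,1)}^{2p}$ a factor $Dr^{2p}$. These terms therefore add up to at most $D\varepsilon\,r^{-2}N_\Psi(u)$, which is summable in $r$.
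\end{proof}

We can now prove the decomposition.

\medskip\noindent{\it Proof of Theorem \ref{thm split}:}\ By Lemma \ref{lem group} (b), a centered local element is a finite sum of space translates of commutators $[A_b,u]$, with $b\in\mathfrak{B}$ and $u$ local and deterministic. The assertions are stable under finite sums and space translations. So we may assume that $B=[A_b,u]$.

Iterate Proposition \ref{prop step}, starting from the weight $\Psi=0$. The terms produced in $n$ steps are labeled by sequences $\mathbf{y}=(y_1,b_1,\dots,y_n,b_n)$. We write $|\mathbf{y}|:=n$ and $z_{\mathbf{y}}:=(y_1+\dots+y_n,n)$. For every $n\in\mathbb{N}$,
\begin{equation}
B=\sum_{|\mathbf{y}|<n}\ \sum_{V\in\V_0}\T_{z_{\mathbf{y}}}[S^V,u_{\mathbf{y},V}]+\sum_{|\mathbf{y}|=n}\T_{z_{\mathbf{y}}}[A_{b_n},u_{\mathbf{y}}]\ ,\label{series}
\end{equation}
with
\begin{equation}
\sum_{|\mathbf{y}|=n}\jb{z_{\mathbf{y}}}^{2p}N_{\Psi^{\mathbf{y}}}(u_{\mathbf{y}})\le(D\varepsilon)^nN_0(u)\ ,\qquad\sum_VN_{\Psi^{\mathbf{y}}}(u_{\mathbf{y},V})\le D_\varepsilon N_{\Psi^{\mathbf{y}}}(u_{\mathbf{y}})\ .\label{geom}
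\end{equation}
The weight $\Psi^{\mathbf{y}}$ is a sum of $|\mathbf{y}|$ translates of $\Phi$ whose time shifts are \emph{distinct integers}. By (\ref{Phi}),
\[
\Psi^{\mathbf{y}}\le2\ ,\qquad\int\Psi^{\mathbf{y}}\dd z=(3^d+1)|\mathbf{y}|\ .
\]

The variable $\Psi^{\mathbf{y}}[\xi]$ is the supremum of the centered Gaussian variables $\int\psi\,\xi\,\dd z$ over $|\psi|\le\Psi^{\mathbf{y}}$. By (A1), their variances are at most $\|\mathfrak{s}\|_\infty\|\Psi^{\mathbf{y}}\|_{L^2}^2\le D|\mathbf{y}|$, and $\E[\Psi^{\mathbf{y}}[\xi]]\le D|\mathbf{y}|$. The Gaussian concentration inequality \cite{Ledoux} states that such a supremum $X$, with variances at most $\varsigma^2$, obeys $\E[\e^{\lambda(X-\E[X])}]\le\e^{\lambda^2\varsigma^2/2}$. As $\omega$ is bounded, we get
\begin{equation}
\E\big[\e^{4\Psi^{\mathbf{y}}[v]}\big]^{1/4}\le D^{|\mathbf{y}|}\ ,\label{moment}
\end{equation}
with $D$ independent of $\varepsilon$.

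Let $D$ be the larger of the two $\varepsilon$--independent constants in (\ref{geom}) and (\ref{moment}), and fix $\varepsilon$ with $D^2\varepsilon<1$. The last sum in (\ref{series}) then tends to zero in $\HH$ as $n\to\infty$. By Lemma \ref{lem inout} (i), $B=B^-+B^+$ with
\[
B^-:=\sum_{\mathbf{y},V}\T_{z_{\mathbf{y}}}\,h_-^V(u_{\mathbf{y},V}S^V)\ ,\qquad B^+:=-\sum_{\mathbf{y},V}\T_{z_{\mathbf{y}}}\,h_+^V(S^Vu_{\mathbf{y},V})\ .
\]
The set $\V_0$ is finite and $N_0(S^V)<\infty$. By Lemma \ref{lem inout} (ii), (\ref{geom}) and (\ref{moment}), both series converge absolutely with respect to $\|\cdot\|_\HH$ and $\|\cdot\|_*$. This proves (i). Assertion (ii) follows by summing Lemma \ref{lem inout} (iii), since the factor $\jb{z_{\mathbf{y}}}^{2p}$ is included in (\ref{geom}).\hfill$\Box$

\end{document}
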